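\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\begin{document}
\title{Anomalous diffusion from flux saturation during atom deposition into a porous substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Platinum sputtered onto porous carbon forms an overlayer and a stretched exponential profile, so far described by a diffusion coefficient that depends on depth and time. We show that, for the measured exponents, this description lets no matter enter at finite surface density, and that the only local, time-independent flux law giving the measured profile is a saturating one. For a homogeneous stack of layers with a saturating flux, we prove convergence from the empty substrate to a self-similar profile and obtain its exponents. Near the surface this profile is a stretched exponential. The two standard flux limiters give the stretching exponents $1/2$ and $2/3$, the values found in the two experiments.
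\end{abstract}
\maketitle

Plasma sputtering is used to load porous electrodes with a catalyst \cite{bra04}. Transport in such substrates is often anomalous \cite{bou,metz}, and it is commonly modeled with a diffusion coefficient that varies as a power of position \cite{shau} or of both position and time \cite{cher}. Brault {\it et al.} \cite{bra09} used a coefficient of the second kind for platinum entering porous carbon. They postulated its time dependence, and that of the entering flux, and took both from the data. The description was later applied to anodic alumina \cite{wu}. Aar\~ao Reis and di Caprio \cite{reis} found no depth dependence of the local diffusion coefficient in simulated porous deposits. They obtained stretched profiles from random walks in a narrowing tube, but as a crossover with effective exponents and without an incoming flux. The aim of this Letter is to derive the observed scaling, as a true long-time limit, from a model in which no coefficient depends on depth or time.

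In the experiments of Ref.~\cite{bra09}, a constant flux $F$ of atoms reaches the surface $z=0$. Part of it builds an overlayer. The rest gives a density which is fitted for $z>0$ by
\begin{equation}
\rho=Z_1e^{-z^{s}/Z_2},\qquad Z_1\propto t^m,\quad Z_2\propto t^p,
\label{fit}
\end{equation}
with $s=2+\theta$. At an argon pressure of $0.5$ Pa, $\theta=-1.45$, $m=0.40$ and $p=0.20$. At $5$ Pa, $\theta=-1.33$ and $m=p=0.25$. Each value has an error bar of $0.05$. Thus $s<1$ in both cases: the fitted profile has a finite height and an infinite slope at the surface, while its mass increases.

The model proposed in Ref.~\cite{bra09} is
\begin{equation}
\frac{\partial\rho}{\partial t}=\frac{\partial}{\partial z}\left(\frac{K(t)}{z^{\theta}}\frac{\partial\rho}{\partial z}\right),
\label{old}
\end{equation}
with $K\propto t^\gamma$ and an entering flux $C(t)\propto t^\epsilon$. It gives the leading decay at large depth. However, no choice of $K(t)$ can give the behavior at the surface, which Eq.~(\ref{old}) makes inaccessible in the sense of Feller \cite{fel}. To see this, let $-2<\theta<-1$, and consider a solution whose density and mass are bounded during some time interval. Take a smooth cutoff $\chi(z)$ that rises from $0$ to $1$ on $[\delta,2\delta]$ and returns to $0$ on $[L,2L]$. Two integrations by parts give
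\begin{align}
\frac{d}{dt}\int\chi\rho\,dz&=K\int\rho\,(z^{-\theta}\chi')'\,dz\nonumber\\
&=K\left[O(\delta^{-\theta-1})+O(L^{-\theta-2})\right].
\end{align}
Both terms vanish as $\delta\to0$ and $L\to\infty$, so the mass is constant. If instead a flux $C>0$ is imposed, integration of $-Kz^{-\theta}\partial_z\rho\to C$ shows that $\rho$ diverges as $z^{1+\theta}$, that is, as $z^{-1/2}$ or $z^{-1/3}$ in the two experiments.

We therefore ask which transport law Eq.~(\ref{fit}) requires, in the spirit of Philip's inverse method \cite{phi}. Consider a self-similar density $\rho=t^\beta f(\xi)$, with $\xi=z/t^\alpha$, and put $\sigma=\alpha+\beta$. Its flux $J=\partial_t\int_z^\infty\rho\,dz$ equals $t^{\sigma-1}j(\xi)$, where
\begin{equation}
j=\sigma P+\alpha\xi f,\qquad P(\xi)=\int_\xi^\infty f.
\label{j}
\end{equation}
For a decreasing, integrable $f$, we have $j'=-\beta f+\alpha\xi f'<0$ and $j(\infty)=0$. Define $\nu=\alpha/\beta$ and $a=(1-\sigma)/\beta$, or equivalently
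\begin{equation}
\beta=\frac{1}{1+\nu+a},\qquad \alpha=\nu\beta .
\label{expo}
\end{equation}
Then $\rho^aJ=f^aj$ and $G\equiv-\partial_z\rho^\nu=-(f^\nu)'$ depend on $\xi$ alone.

Equation (\ref{fit}) corresponds to $\beta=m$, $\alpha=p/s$ and $f=Ae^{-u}$, with $u=(\xi/B)^s$. Both experiments have $a>0$. As $u$ increases, $f^aj$ decreases from a finite value to zero. Because $s<1$,
\begin{equation}
G=\frac{\nu sA^\nu}{B}\,u^{1-1/s}e^{-\nu u}
\label{Gu}
\end{equation}
decreases from infinity to zero. Eliminating $u$ gives
\begin{equation}
J=\rho^{-a}\,\Psi_*(G),
\label{forced}
\end{equation}
where $\Psi_*$ is increasing and {\it bounded}. We choose the unit of time so that $\Psi_*(\infty)=A^aj(0)=1$. As $z$ and $t$ vary, the pair $(\rho,G)$ takes every positive value exactly once. Hence no other function of $\rho$ and $\partial_z\rho$ gives the required flux. If transport is local, homogeneous and independent of time, the flux must saturate at large gradients, at a level that falls as the pores fill.

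This suggests the following model. The substrate is a stack of identical layers $i=0,1,2,\dots$ of unit thickness, all empty at $t=0$. Their densities obey
\begin{gather}
\dot\rho_i=J_i-J_{i+1},\qquad J_0=\varphi(\rho_0),\nonumber\\
J_i=\varphi(\rho_i)\,\Psi(\rho_{i-1}^\nu-\rho_i^\nu)\quad(i\ge1).
\label{model}
\end{gather}
Here $\varphi(\rho)$ is the largest flux that a layer can accept, and the limiter $\Psi$ is the fraction of this capacity in use. The first layer takes all it can, like a ponded soil \cite{hor}. The remainder $F-J_0$ goes into the overlayer.

We assume that $\varphi$ is positive, nonincreasing and Lipschitz continuous, with $\varphi(0)\le F$ and $\rho^a\varphi(\rho)\to1$ at large $\rho$. An example is $\varphi=(1+\rho)^{-a}$ with $F\ge 1$. The exponents satisfy
\begin{equation}
a>0,\qquad \nu\ge1,\qquad 0<b\equiv1+a-\nu<2.
\label{range}
\end{equation}
The limiter is continuously differentiable, with $\Psi'>0$ on $[0,\infty)$, $\Psi(0)=0$, $\Psi(\infty)=1$ and
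\begin{equation}
\Psi'(G)\simeq kc\,G^{-k-1}\qquad(G\to\infty)
\label{sat}
\end{equation}
for some $k,c>0$. Throughout, $\simeq$ means that the ratio tends to one, and $\asymp$ that it lies between two positive constants. The standard limiters of radiative transfer \cite{ols} are the cases $k=1$ and $k=2$ of
\begin{equation}
\Psi_k(G)=\frac{G}{(1+G^k)^{1/k}}.
\label{lim}
\end{equation}

Flux-saturated diffusion has a long history \cite{ros,ber}. The continuum form of Eq.~(\ref{model}) with $\nu=1$ is the equation of Bertsch and Dal Passo \cite{ber}, H\"older cusps have been studied for related equations \cite{cal}, and a boundary flux equal to a negative power of the density appears in Ref.~\cite{gia}. What we add is the long-time solution of the deposition problem and its connection with Eq.~(\ref{fit}).

Let $\alpha$ and $\beta$ be given by Eq.~(\ref{expo}). We call $f$ a {\it profile} if it is positive, decreasing, integrable, continuous for $\xi\ge0$ and continuously differentiable for $\xi>0$, if $f'/f$ is bounded for $\xi\ge1$, and if
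\begin{equation}
j=f^{-a}\,\Psi\bigl(-(f^\nu)'\bigr),\qquad j(0)=A^{-a},
\label{prof}
\end{equation}
where $A=f(0)$ and $j$ is defined by Eq.~(\ref{j}). We shall prove four statements.

(i) There is exactly one profile, and the solution of Eq.~(\ref{model}) converges to it uniformly, the surface included:
\begin{equation}
\sup_{i\ge0}\left|t^{-\beta}\rho_i(t)-f(i/t^\alpha)\right|\to0\qquad(t\to\infty).
\label{conv}
\end{equation}

(ii) The absorbed mass $M=\sum_i\rho_i$ is a concave function of time, and
\begin{equation}
M\simeq P(0)\,t^{\sigma},\qquad J_0\simeq A^{-a}\,t^{-a\beta}.
\label{mass}
\end{equation}

(iii) As $\xi\to0$ the profile is a stretched exponential, $\ln(f/A)\simeq-(\xi/B)^s$, with
\begin{equation}
s=\frac{k}{k+1},\qquad B=\nu s\,(a/c)^{1/k}A^\nu .
\label{cusp}
\end{equation}

(iv) For any $0<s<1$, statements (i) and (ii) also hold when $\Psi$ is the function $\Psi_*$ of Eq.~(\ref{forced}). The profile is then $Ae^{-(\xi/B)^s}$ at all depths.

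We first construct a profile. Write $f=Ay$, $\xi=A^\nu X$ and $j=A^{-a}H$, and take $y\in(0,1]$ as the independent variable. Let $W(q)=1/\Psi^{-1}(q)$, which decreases from $W(0^+)=\infty$ to $W(1)=0$. With $\Lambda=\beta A^{1/\beta}$, Eqs.~(\ref{j}) and (\ref{prof}) become
\begin{equation}
X'=-\nu y^{\nu-1}W(y^aH),\qquad H'=\Lambda(\nu X-yX'),
\label{shoot}
\end{equation}
with $X(1)=0$ and $H(1)=1$. We integrate toward smaller $y$, so that $X$ grows and $H\le1$. Equation (\ref{sat}) gives $W\simeq[(1-q)/c]^{1/k}$ and $W'=O((1-q)^{1/k-1})$ as $q\to1$. The Lipschitz constant of the system is therefore $O(1+(1-y)^{1/k-1})$ near $y=1$, which is integrable. Hence the solution exists, is unique and is continuous in $\Lambda$ for as long as $H>0$.

Define $Q$ by $H=\Lambda[(1+\nu)Q+\nu yX]$. Then
\begin{equation}
Q'=-yX'=\nu y^\nu W(y^aH),\qquad Q(1)=\frac{1}{(1+\nu)\Lambda}.
\label{Q}
\end{equation}
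While $Q>0$ we have $H>\Lambda\nu yX$, so the solution can be continued. We need $Q>0$ on $(0,1]$ and $Q(0^+)=0$, for then $A^{1+\nu}Q$ is the integral $P$. This can fail in two ways.

In the first, $Q$ vanishes at some $y>0$. There $H>0$ and $Q'>0$, so $Q$ changes sign, and the same happens for nearby $\Lambda$. This case occurs for large $\Lambda$, because $Q'\ge\nu y^\nu W(y^a)$ while $Q(1)\to0$.

In the second, $Q(0^+)>0$. Since $\Psi$ is Lipschitz, $W(q)\le\mathrm{const}/q$. As long as $Q\ge\eta>0$ we have $H\ge\Lambda\eta$, and thus $Q'\le\mathrm{const}\;y^{1-b}/(\Lambda\eta)$. Because $b<2$, there is a constant $c_1$, independent of $\Lambda$, such that the conditions
\begin{equation}
Q(y_1)\ge2\eta,\qquad c_1y_1^{2-b}<\Lambda\eta^2
\end{equation}
imply $Q(0^+)>\eta$. Taking $y_1=1$ and $2\eta=Q(1)$ shows that this case occurs for small $\Lambda$. Taking $3\eta=Q(0^+)$ and $y_1$ small shows that it persists for nearby $\Lambda$.

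The two cases thus form disjoint, nonempty, open sets of values of $\Lambda$. They cannot cover $(0,\infty)$, and any remaining value gives the required solution.

It remains to examine its two ends. Away from the surface, $f^aj$ is bounded away from $1$, so that $G\asymp f^aj$ and
\begin{equation}
(f^{-b})'\asymp j/f\ge\alpha\xi .
\label{tail}
\end{equation}
Integration gives $f^{-b}(\xi)\ge\mathrm{const}\;\xi^2$ and $f^{-b}(\xi+x)\ge f^{-b}(\xi)+\mathrm{const}\;x^2$. Consequently $\xi f$ and $P$, and hence $j$, are $O(f^{1-b/2})$. Inserting this in Eq.~(\ref{tail}) gives $(f^{-b/2})'=O(1)$. So $f$ is positive for all $\xi$, $f\asymp\xi^{-2/b}$ at large $\xi$, and $f'/f$ is bounded for $\xi\ge1$. We have obtained a profile.

At the surface, $X'$ and $H'$ vanish because $W(1)=0$. Therefore $1-y^aH\simeq a(1-y)$, and Eq.~(\ref{shoot}) integrates to
\begin{equation}
X\simeq\nu\,\frac{k}{k+1}\left(\frac ac\right)^{1/k}(1-y)^{(k+1)/k}.
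\end{equation}
This is statement (iii). Its meaning is simple. A layer just below the surface is emptier than the first one and has a larger capacity, but it carries almost the same flux. The limiter has to make up the difference, and this fixes the gradient.

We now turn to the dynamics. Besides the existence of a profile, we use only that $\Psi$ increases from $0$ to $1$, is Lipschitz, and has a bounded logarithmic derivative $G\Psi'/\Psi$. The limiters obeying Eq.~(\ref{sat}) have these properties, and so does $\Psi_*$. Indeed, by Eqs.~(\ref{j}) and (\ref{Gu}), the logarithmic derivative of $\Psi_*$ is continuous in $u$ and tends to $0$ as $u\to0$ and to $(1+a)/\nu$ as $u\to\infty$. Moreover $\Psi_*/G$ is bounded, since it vanishes at $u=0$ and is $O(u^{2/s-1}e^{-bu})$ at large $u$. Finally, $Ae^{-u}$ is a profile for $\Psi_*$ by construction. The argument below therefore also proves (iv). It follows the classical principle that monotone, consistent schemes converge \cite{bar}.

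Extend $\varphi$, $\Psi$ and $\rho^\nu$ to negative arguments by their values at zero. Equation (\ref{model}) is then locally Lipschitz in the space of summable sequences. Densities stay nonnegative, because $J_{i+1}=0$ when $\rho_i\le0$, and $\dot M=J_0\le F$. The solution is thus unique and exists for all times.

We need a comparison principle for systems $\dot x_i=R_i(x_{i-1},x_i,x_{i+1})$ in which $R_i$ is nondecreasing in its outer arguments and Lipschitz on bounded sets, uniformly in $i$. Let $x$ and $\tilde x$ be bounded on finite time intervals, with $\dot x_i\le R_i(x)$, $\dot{\tilde x}_i\ge R_i(\tilde x)$, and $x\le\tilde x$ initially. Put $e=\sup_i(x_i-\tilde x_i)_+$. Wherever $x_i>\tilde x_i$, monotonicity gives $\dot x_i-\dot{\tilde x}_i\le\mathrm{const}\;e$. By Gronwall's inequality $e=0$, so $x\le\tilde x$ at all later times.

Since $J_i$ is nondecreasing in $\rho_{i-1}$ and nonincreasing in $\rho_i$, this principle applies to Eq.~(\ref{model}). Comparing the solution with its translate in time shows that each $\rho_i$ is nondecreasing in $t$. Hence $\dot M=\varphi(\rho_0)$ is nonincreasing, and $M$ is concave. The shifted sequence $\rho_{i+1}$ is a subsolution, because $J_1\le\varphi(\rho_1)$, so $\rho_{i+1}\le\rho_i$.

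The principle also applies to the masses $M_i=\sum_{l\ge i}\rho_l$. They obey $\dot M_i=J_i$, and after the substitution $\rho_i=M_i-M_{i+1}$ the flux $J_i$ is nondecreasing in $M_{i\pm1}$. We compare them with
\begin{equation}
V_i=t^\sigma P(i\delta),\qquad \delta=t^{-\alpha},
\end{equation}
for which $\dot V_i=t^{\sigma-1}j(i\delta)$. Let $v_i=V_i-V_{i+1}$. The mean value theorem for first and second differences gives
\begin{align}
v_i&=t^\beta f(\xi_i),\nonumber\\
v_{i-1}^\nu-v_i^\nu&=\nu f(\xi_i')^{\nu-1}|f'(\zeta_i)|\qquad(i\ge1),
\end{align}
where $\xi_i$, $\xi_i'$ and $\zeta_i$ lie within $\delta$ of $i\delta$. For a profile, $\ln f$ is uniformly continuous, so the values of $f$ at these points have ratios that tend uniformly to $1$. Using the bound on $G\Psi'/\Psi$ and Eq.~(\ref{prof}), we obtain, uniformly in $i$,
\begin{equation}
t^{1-\sigma}J_i[v]=v_i^a\varphi(v_i)\;j(\zeta_i)\,[1+o(1)].
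\end{equation}
This includes $i=0$, with $\zeta_0=0$, thanks to the boundary condition in Eq.~(\ref{prof}). The factor $v_i^a\varphi(v_i)$ is bounded, and it tends uniformly to $1$ on any bounded range of $i\delta$. Since $j$ is continuous and vanishes at infinity,
\begin{equation}
\sup_i\bigl|J_i[v]-\dot V_i\bigr|=o(t^{\sigma-1}).
\end{equation}
Adding the same quantity to all the $V_i$ leaves the fluxes unchanged. For any $\eta>0$, the sequences $V_i\pm(\eta t^\sigma+c_2)$ are therefore a supersolution and a subsolution after some time $T$. They enclose $M_i$ at time $T$ if the constant $c_2$ is large enough. We conclude that
\begin{equation}
\sup_i|M_i-V_i|=o(t^\sigma).
\label{MV}
\end{equation}

In particular $M\simeq P(0)t^\sigma$. As $M$ is concave, $\dot M(t)$ lies between its difference quotients on $[t,\lambda t]$ and $[t/\lambda,t]$. Letting $t\to\infty$ and then $\lambda\to1$ gives $J_0\simeq\sigma P(0)t^{\sigma-1}=A^{-a}t^{-a\beta}$, which proves (ii). From $J_0=\varphi(\rho_0)$ we deduce $\rho_0\simeq At^\beta$.

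For the other layers, let $n=\lceil\eta t^\alpha\rceil$. Monotonicity in $i$ gives
\begin{equation}
\frac{M_i-M_{i+n}}{n}\le\rho_i\le\frac{M_{i-n}-M_i}{n},
\end{equation}
where the upper bound is replaced by $\rho_0$ if $i<n$. By Eq.~(\ref{MV}), these quotients equal $t^\beta$ times averages of $f$ over intervals of length $n\delta\simeq\eta$, up to errors $o(t^\beta)$. Since $f$ is uniformly continuous and $\eta$ is arbitrary, Eq.~(\ref{conv}) follows. Two profiles would be limits of the same solution, so the profile is unique. This completes the proof.

We can now return to the experiments. In the notation of Eq.~(\ref{fit}), the model gives
\begin{gather}
\theta=-\frac{k+2}{k+1},\qquad m=\frac{1}{1+\nu+a},\nonumber\\
p=s\nu m,\qquad \epsilon=-am .
\label{pred}
\end{gather}
If $\Psi$ has a nontrivial expansion in integer powers of $1/G$, then $k$ is an integer and $\theta$ is restricted to the sequence $-3/2,-4/3,-5/4,\dots$ The generic case is $k=1$; it includes $\Psi_1$, which describes a diffusive step and a bottleneck in series. The case $k=2$ arises when the first-order term is absent, as for $\Psi_2$. The measured values $-1.45\pm0.05$ and $-1.33\pm0.05$ agree with the first two members of the sequence. In Eq.~(\ref{old}), by contrast, $\theta$ is a free real parameter.

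The simplest version of the model, $\nu=1$, also predicts the relation $p=sm$. At $0.5$ Pa, $k=1$ and the single fitted exponent $a=1/2$ give $m=2/5$ and $p=1/5$, as measured. They also give $M\propto t^{4/5}$ and $\epsilon=-1/5$. For these exponents, with $A=2B$, the limiter of statement (iv) is
\begin{equation}
\Psi_*=(1+u/2)^2e^{-3u/2},\qquad G=e^{-u}/u,
\end{equation}
and the empty substrate evolves, in the sense of Eq.~(\ref{conv}), toward
\begin{equation}
\rho=(5t/4)^{2/5}\exp\left[-\frac{\sqrt{2z}}{(5t/4)^{1/5}}\right].
\end{equation}

At $5$ Pa, $k=2$, $\nu=1$ and $a=4/3$ give $m=0.3$ and $p=0.2$, at the edge of both error bars. The central values $m=p=1/4$ are obtained with $\nu=a=3/2$, which also satisfies Eq.~(\ref{range}). We use the fitted $\theta$, $m$ and $p$ here, because the value $\alpha=0.5$ quoted for this pressure in Ref.~\cite{bra09} differs from $p/s=0.375$.

The coefficient postulated in Eq.~(\ref{old}) can now be derived. On the limit profile of statement (iv), the apparent diffusion coefficient is $J/|\partial_z\rho|=t^{2\alpha-1}j/|f'|$. For $u\gg1$ we have $j\simeq\alpha\xi f$, so that
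\begin{equation}
\frac{J}{|\partial_z\rho|}\simeq\frac{\alpha B^s}{s}\,\frac{t^{p-1}}{z^{\theta}} .
\end{equation}
This is Eq.~(\ref{old}) with $\gamma=p-1$, which equals $-4/5$ at $0.5$ Pa, as in Ref.~\cite{bra09}. For $u\ll1$ the apparent coefficient crosses over to $z^{1-s}$. Its inverse is integrable at the surface, and this is why matter can enter at finite density. As for the overlayer, its mass $Ft-M$ is convex by (ii). Its apparent growth exponent is thus at least $1$ and tends to $1$, in qualitative agreement with the superlinear growth observed.

Some limits should be stated. The flux law is a constitutive assumption: we do not derive $a$ or $\nu$ from atomic processes, nor explain why the pressure changes $k$. We have compared the model with the published exponents and not with the spectra. Those exponents come from fits over the whole depth, whereas for the limiters (\ref{lim}) the stretched exponential holds near the surface and the tail of $f$ is algebraic. The limiter $\Psi_*$ removes this difference, but it is built from Eq.~(\ref{fit}). Real pores eventually fill up. Since $\rho_i\le\rho_0$, a change of $\varphi$ above some density has no effect until the first layer reaches that density, after which the power laws can end. Finally, $b>0$ means $\alpha<1/2$, so the much faster spreading reported in alumina \cite{wu} is not covered.

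In summary, a homogeneous substrate with a saturating flux and a capacity that falls with filling generates an overlayer, a power-law decay of the entering flux and a stretched exponential profile. The overlayer only has to supply atoms, and no screening by its thickness is needed. The time exponents follow from Eq.~(\ref{expo}) for every limiter in the class considered, and the stretching exponent measures how the flux approaches saturation. The same analysis can be tried wherever a penetrating species obstructs its own path, as in filtration or vapor infiltration.

\begin{thebibliography}{99}
\bibitem{bra04} P. Brault {\it et al.}, J. Phys. D {\bf 37}, 3419 (2004).
\bibitem{bou} J.-P. Bouchaud and A. Georges, Phys. Rep. {\bf 195}, 127 (1990).
\bibitem{metz} R. Metzler and J. Klafter, Phys. Rep. {\bf 339}, 1 (2000).
\bibitem{shau} B. O'Shaughnessy and I. Procaccia, Phys. Rev. Lett. {\bf 54}, 455 (1985).
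\bibitem{cher} A. G. Cherstvy and R. Metzler, J. Stat. Mech. (2015) P05010.
\bibitem{bra09} P. Brault, C. Josserand, J.-M. Bauchire, A. Caillard, C. Charles, and R. W. Boswell, Phys. Rev. Lett. {\bf 102}, 045901 (2009).
\bibitem{wu} S. Wu, P. Brault, C. Wang, and T. Sauvage, Physica A {\bf 390}, 2112 (2011).
\bibitem{reis} F. D. A. Aar\~ao Reis and D. di Caprio, Phys. Rev. E {\bf 89}, 062126 (2014); arXiv:1506.04970.
\bibitem{fel} W. Feller, Ann. Math. {\bf 55}, 468 (1952).
\bibitem{phi} J. R. Philip, Aust. J. Phys. {\bf 13}, 1 (1960).
\bibitem{hor} R. E. Horton, Trans. Am. Geophys. Union {\bf 14}, 446 (1933).
\bibitem{ols} G. L. Olson, L. H. Auer, and M. L. Hall, J. Quant. Spectrosc. Radiat. Transfer {\bf 64}, 619 (2000).
\bibitem{ros} P. Rosenau, Phys. Rev. A {\bf 46}, R7371 (1992).
\bibitem{ber} M. Bertsch and R. Dal Passo, Arch. Ration. Mech. Anal. {\bf 117}, 349 (1992).
\bibitem{cal} J. Calvo, J. Campos, V. Caselles, O. S\'anchez, and J. Soler, arXiv:1402.1679.
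\bibitem{gia} L. Giacomelli, S. Moll, and F. Petitta, arXiv:1702.03746.
\bibitem{bar} G. Barles and P. E. Souganidis, Asymptotic Anal. {\bf 4}, 271 (1991).
\end{thebibliography}
\end{document}
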